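\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gelfand-Tsetlin betweenness law for primitive ideals of $\gl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand-Tsetlin construction rests on one branching rule: two irreducible finite-dimensional modules of $\gl(n)$ and $\gl(n-1)$ admit a nonzero intertwiner exactly when their highest weights interlace. We extend this rule from ideals of finite codimension to all primitive ideals. For primitive ideals $I\subset U(\gl(n))$ and $J\subset U(\gl(n-1))$, we give a necessary and sufficient condition for the existence of a nonzero intertwiner between some module annihilated by $I$ and some module annihilated by $J$. The condition is a system of inequalities involving longest increasing subsequences. No regularity or integrality is assumed. In particular, we find all possible second rows of the Gelfand-Tsetlin characters of a primitive quotient. We also describe all Gelfand-Tsetlin characters of every simple quotient of $U(\gl(n))$, and the smallest annihilator varieties of the irreducible modules containing a given, arbitrarily singular, character.
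\end{abstract}

\maketitle

\section{Introduction}

The irreducible modules of $\gl(n)$ are too numerous to be listed, but their annihilators are well understood. By a theorem of Duflo \cite{Du}, every primitive ideal of $U=U(\gl(n))$ annihilates an irreducible highest weight module. Joseph \cite{Jo} parametrized these ideals by Young tableaux.

Finer information comes from the chain $\gl(1)\subset\cdots\subset\gl(n)$. The centers of the enveloping algebras along this chain generate the Gelfand-Tsetlin subalgebra $\Gamma$, whose characters are triangular arrays of complex numbers. The characters that occur in finite-dimensional modules are those in which each entry lies between its two upper neighbours \cite{GT}. Modules with generic characters were constructed in \cite{DFO}. Futorny, Grantcharov and Ramirez \cite{FGR} began the study of singular characters and raised the problem of describing the irreducible modules that contain a given character.

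The irreducible Gelfand-Tsetlin modules have since been classified, see \cite{KTWWY}, \cite{We}. Their multiplicities are coefficients of dual canonical bases and can be computed recursively \cite{SW}. These results do not provide a closed rule to replace the betweenness conditions when the annihilator has infinite codimension.

Some constraints imposed by annihilators are known. Gourevitch and Sayag \cite{GS} obtained a necessary condition for branching in terms of associated varieties. Protsak \cite{Pr} computed the minimal polynomials of irreducible highest weight modules, which govern their tensor products with the natural module. Restrictions of primitive ideals play a central role in the work of Penkov and Petukhov \cite{PP} on $\mathfrak{sl}(\infty)$. For real groups, the relative position of two infinitesimal characters controls the stability of branching multiplicities, see for example \cite{Ko}.

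In this paper we prove a betweenness law for arbitrary primitive ideals. For a word $a=(a_1,\dots,a_n)\in\C^n$, let $I(a)$ be the annihilator of the irreducible module of highest weight $a-\rho$. Let $[a]$ be the multiset of letters of $a$, that is, the central character. For a segment $K=\{c,c+1,\dots,e\}\subset\C$ put
\[
K^\circ=\{c+\half,\ c+\tfrac32,\ \dots,\ e-\half\}.
\]
Let $d_a(K)$ be the least number of letters that must be deleted to make the subword of $a$ formed by the letters in $K$ weakly increasing. For a multiset $\beta$, write $\beta(K)$ for the number of its elements in $K$. We have two main results.

(1) The first concerns two consecutive rows and all primitive ideals.

\begin{thmA}
Let $I=I(a)\subset U(\gl(n))$ and $J=I(b)\subset U(\gl(n-1))$ be primitive ideals. The following are equivalent.
\begin{itemize}
\item[(i)] $\Hom_{\gl(n-1)}(M,N)\neq0$ for some $\gl(n)$-module $M$ with $IM=0$ and some $\gl(n-1)$-module $N$ with $JN=0$.
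\item[(ii)] $\Hom_{\gl(n-1)}(N,M)\neq0$ for some such $M$ and $N$.
\item[(iii)] For every segment $K$,
\[
[b](K^\circ)\ \geq\ d_a(K)\qquad\text{and}\qquad [a](K^\circ)\ \geq\ d_b(K).
\]
\end{itemize}
Moreover, a central character $\beta$ of $\gl(n-1)$ has an eigenvector in some module annihilated by $I$ if and only if $\beta(K^\circ)\geq d_a(K)$ for every segment $K$.
\end{thmA}

The last condition has a simple meaning. We attach to $I$ a finite family of segments, its \emph{gaps}, and the condition says that each gap contains its own element of $\beta$. If $I$ has finite codimension, the gaps lie between consecutive letters of $a$, and we recover the classical rule. In general gaps may overlap, and this is how singular characters arise.

(2) The second concerns all rows at once. A \emph{tiling} of a character $v$ of $\Gamma$ is a collection of classical Gelfand-Tsetlin patterns that hang disjointly inside $v$ and together cover its top row. Its \emph{type} is the partition of $n$ formed by their heights (Definition \ref{def-tiling}). For a partition $\mu$ of $n$, let $\mathbb O_\mu$ be the nilpotent orbit whose Jordan type is the transpose of $\mu$.

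\begin{thmB}
Let $v$ be any character of $\Gamma$.
\begin{itemize}
\item[(i)] The character $v$ occurs in an irreducible Gelfand-Tsetlin module whose annihilator has associated variety contained in $\overline{\mathbb O}_\mu$ if and only if $v$ has a tiling whose type dominates $\mu$.
\item[(ii)] For each coset of $\Z$ in $\C$ and each $j\geq1$, form the set of elements of that coset which have multiplicity at least $j$ in the top row of $v$. Let $C_1,\dots,C_r$ be the nonempty sets so obtained. Then $v$ occurs in an irreducible Gelfand-Tsetlin module whose annihilator is a maximal ideal if and only if $v$ has a tiling with top rows $C_1,\dots,C_r$.
\end{itemize}
\end{thmB}

The main step is Theorem \ref{thm-ranges}, which determines all central characters in the tensor product of an irreducible highest weight module with the symmetric algebra of the natural module. We first solve the corresponding problem for exterior powers, where it reduces to one cyclic module over a degenerate affine Hecke algebra. We then pass to symmetric powers by a diagram automorphism acting on dual canonical bases. The segments found in the first step are a counterpart of the highest derivative multisegment introduced by Chan \cite{Ch} for $p$-adic general linear groups. Like his theory, our argument uses the fact, due to Jacquet and Shalika \cite{JS}, that a standard module has a generic socle.

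Section 3 collects the known results that we use. Section 4 treats exterior and symmetric powers. Theorem A is proved in Section 5 and Theorem B in Section 6. The appendix proves a statement on Hecke algebra modules needed in Section 4.

\section{Conventions and notation}

We work over $\C$. We write $U_m=U(\gl(m))$ and $U=U_n$, and $Z_m$ denotes the center of $U_m$. Unless stated otherwise, $\gl(m)$ is the upper left corner of $\gl(n)$. The matrix units are $E_{ij}$, and $V$ is the natural module, with basis $e_1,\dots,e_n$. The subalgebras of strictly upper and strictly lower triangular matrices are $\mathfrak n$ and $\mathfrak n^-$.

Let $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. For $a\in\C^n$ we denote by $M(a)$ and $L(a)$ the Verma module and the irreducible module of highest weight $a-\rho$, and we put $I(a)=\Ann L(a)$. We identify $\Specm Z_n$ with the variety $\C^n/S_n$ of multisets of size $n$, so that $L(a)$ has central character $[a]$. Unions and inclusions of multisets take multiplicities into account. The zero set of an ideal $\mathfrak a$ of a commutative algebra is $\cV(\mathfrak a)$. Our entries in row $m$ exceed those of the tableaux in \cite{FGR} by $\frac{m-1}{2}$.

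For complex numbers, $x\leq y$ means $y-x\in\Z_{\geq0}$. For words this order is taken letter by letter. A \emph{segment} is a set $[c,e]=\{x\mid c\leq x\leq e\}$ with $c\leq e$, and a \emph{half-line} is a set $c+\Z_{\geq0}$. Let $\ell_a(K)$ be the maximal length of a weakly increasing subsequence of $a$ with all letters in the segment $K$. Then
\[
d_a(K)=[a](K)-\ell_a(K).
\]
A \emph{column} is a word that is strictly decreasing for the order $\leq$.

\section{Gelfand-Tsetlin modules and primitive ideals}

\subsection{Definitions}
The Gelfand-Tsetlin subalgebra $\Gamma\subset U$ is generated by $Z_1,\dots,Z_n$ and is isomorphic to their tensor product. A character of $\Gamma$ is therefore a sequence $v=(v_n,\dots,v_1)$ of multisets, its \emph{rows}, where $v_m$ has size $m$.

A \emph{Gelfand-Tsetlin module} is a finitely generated $U$-module on which $\Gamma$ acts locally finitely. A character \emph{occurs} in a module if the corresponding generalized eigenspace is nonzero. A module generated by an eigenvector of $\Gamma$ is a Gelfand-Tsetlin module, see \cite{DFO} or \cite[Section 3]{FGR}.

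\subsection{Preliminaries}
The following is due to Duflo and Joseph, see \cite{Du}, \cite{Jo}, \cite{Ja} and the summary in \cite{Br2}.

\begin{theorem}\label{thm-DJ}
Every primitive ideal of $U$ has the form $I(a)$. One can choose $a$ to be a concatenation of columns in such a way that the associated variety of $I(a)$ is $\overline{\mathbb O}_\nu$, where $\nu$ is the partition formed by the lengths of these columns.
\end{theorem}

The columns in question are those of the Robinson-Schensted tableaux of the ideal. We also use the following standard facts, for which we refer to \cite{Ja}. The inclusion $\mathbb O_\nu\subset\overline{\mathbb O}_\mu$ holds exactly when $\nu$ dominates $\mu$. There is a unique maximal ideal with a given central character. A proper inclusion of primitive ideals strictly decreases the associated variety.

\begin{lemma}\label{lem-closure}
Let a finitely generated commutative algebra $A$ act locally finitely on a family of modules. Suppose there is an integer $N$ such that every generalized eigenspace is killed by the $N$th power of the corresponding maximal ideal. Then the zero set of the common annihilator is the Zariski closure of the set of characters that occur.
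\end{lemma}

\begin{proof}
An element of the annihilator vanishes at every character that occurs. Conversely, if $f\in A$ vanishes at all of them, then $f^N$ lies in the annihilator.
\end{proof}

\subsection{Category $\cO$ and dual canonical bases}
In this subsection and in Section 4, the rank $n\geq1$ is arbitrary. In the Grothendieck group of category $\cO$ write
\[
[L(a)]=\sum_x p_a(x)[M(x)].
\]
Only rearrangements $x$ of $a$ with $x-a\in\Z^n$ contribute.

Let $\Omega=\sum E_{ij}\otimes E_{ji}$. For $M$ in $\cO$, let $F_cM$ be the generalized $c$-eigenspace of $\Omega+\frac{n-1}2$ on $M\otimes V$. The functor $F_c$ is exact and has a biadjoint $E_c$. The module $F_cM(a)$ has a Verma flag whose factors are obtained by replacing one letter $c$ of $a$ by $c+1$, in all possible ways.

Fix $m\geq2$, and let $\mathcal K$ be the complex span of the classes $[M(a)]$ with $a\in[1,m]^n$. We identify $\mathcal K$ with $(\C^m)^{\otimes n}$ by sending $[M(a)]$ to $u_{a_1}\otimes\cdots\otimes u_{a_n}$, where $u_1,\dots,u_m$ is the standard basis. Then $E_c$ and $F_c$, for $1\leq c<m$, act as the Chevalley generators of $\mathfrak{sl}(m)$. We put $F_c^{(r)}=F_c^r/r!$.

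\begin{theorem}\label{thm-KL}
The following hold.
\begin{itemize}
\item[(i)] Let $a\in[1,m]^n$ and $1\leq c<m$. Regard the letters $c+1$ of $a$ as opening brackets and the letters $c$ as closing brackets. Suppose that $\varphi$ letters $c$ are unmatched, and let $a'$ be obtained by replacing each of them by $c+1$. Then $F_c^{(\varphi)}[L(a)]=[L(a')]$ and $F_c^{\varphi+1}[L(a)]=0$.
\item[(ii)] The $\mathfrak{sl}(m)$-module $\mathcal K$ has a composition series whose terms are spanned by classes $[L(a)]$. In each composition factor, the nonzero images of these classes form the dual canonical basis.
\item[(iii)] For arbitrary $a\in\C^n$ and $x\in a+\Z^n$ we have $p_a(x)=\prod_tp_{a^t}(x^t)$. Here $t$ runs over $\C/\Z$, and $a^t$ is the subword of letters lying in $t$.
\end{itemize}
\end{theorem}

By the Kazhdan-Lusztig theorem, the classes $[L(a)]$ form the dual canonical basis of $(\C^m)^{\otimes n}$ at $q=1$. For this and for (i), see \cite{FKK}, \cite{Br1} and \cite[Chapter 4]{BK}. Part (ii) is then dual to the structure theory of based modules in \cite[Chapter 27]{Lu}. Part (iii) holds because the multiplicities in a block depend only on its integral Weyl group and singularity \cite{So}.

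By (ii), each word $a\in[1,m]^n$ determines a dual canonical basis vector $\mathbf b(a)$ in an irreducible $\mathfrak{sl}(m)$-module. Every finite-dimensional irreducible module occurs in some tensor power of $\C^m$. Hence every dual canonical basis vector of such a module equals $\mathbf b(a)$ for a word $a$ of some length.

\begin{lemma}\label{lem-cell}
A monomial $\theta$ in $F_1,\dots,F_{m-1}$ kills $[L(a)]$ if and only if it kills $\mathbf b(a)$.
\end{lemma}

\begin{proof}
One direction is clear. Suppose $\theta L(a)\neq0$, and let $L'$ be an irreducible submodule of it. Let $\mathcal K'$ be the largest term of the composition series that does not contain $[L(a)]$. By adjunction, $L(a)$ is a quotient of $\theta^*L'$, where $\theta^*$ is a monomial in the $E_c$. If $[L']$ belonged to $\mathcal K'$, then so would $[\theta^*L']$, and hence so would $[L(a)]$. Therefore $[L']\notin\mathcal K'$, and $\theta[L(a)]$ is nonzero modulo $\mathcal K'$.
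\end{proof}

\section{Exterior and symmetric powers}

For $k=(k_1,\dots,k_{m-1})\in\Z_{\geq0}^{m-1}$ set
\[
F^{\Lambda}_k=F_1^{(k_1)}\cdots F_{m-1}^{(k_{m-1})},\qquad
F^{S}_k=F_{m-1}^{(k_{m-1})}\cdots F_1^{(k_1)}.
\]
On $\C^m$, the operator $\exp(F_1)\cdots\exp(F_{m-1})$ sends $u_c$ to $u_c+u_{c+1}$, where $u_{m+1}=0$. The operator $\exp(F_{m-1})\cdots\exp(F_1)$ sends $u_c$ to $u_c+\cdots+u_m$. Comparing with the Verma flags of $M(x)\otimes\Lambda(V)$ and $M(x)\otimes S(V)$, we obtain the following description.

Let $a\in[1,m]^n$. Let $\gamma$ be obtained from $[a]$ by adding $k_c$ copies of $c+1$ and removing $k_c$ copies of $c$, for every $c$. Then $F^\Lambda_k[L(a)]$ and $F^S_k[L(a)]$ are the classes of the components of $L(a)\otimes\Lambda(V)$ and $L(a)\otimes S(V)$ with generalized central character $\gamma$. Both are zero if $\gamma$ has a negative multiplicity.

\subsection{Exterior powers}
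Let $H_j=\C[X_1,\dots,X_j]\otimes\C S_j$ be the degenerate affine Hecke algebra, with $s_iX_i=X_{i+1}s_i-1$. It acts on $M\otimes V^{\otimes j}$ by $\gl(n)$-endomorphisms \cite{AS}. The group $S_j$ permutes the copies of $V$, and
\[
X_i=\Omega_{0i}+\Omega_{1i}+\cdots+\Omega_{i-1,i}+\tfrac{n-1}{2},
\]
where $M$ is the factor numbered $0$. The joint generalized eigenspace with eigenvalues $(c_1,\dots,c_j)$ is $F_{c_j}\cdots F_{c_1}M$.

For a segment $\Delta=[c,e]$, let $\St(\Delta)$ be the one-dimensional module on which every $s_i$ acts by $-1$ and $(X_1,X_2,\dots)$ acts by $(e,e-1,\dots,c)$. We write $\circ$ for the induction product. A \emph{segment product} is a module $\St(\Delta_1)\circ\cdots\circ\St(\Delta_r)$, where the $\Delta_i$ are segments in $\Z$ taken in any order. Its weights are the shuffles of the weights of its factors. It contains the sign representation of the symmetric group exactly once.

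The following proposition is proved in the appendix.

\begin{proposition}\label{prop-hecke}
The submodule of a segment product generated by its sign vector is isomorphic to a segment product.
\end{proposition}

An \emph{upper part} of $[c,e]$ is a segment $[x,e]\subset[c,e]$ or the empty set. \emph{Lower parts} are defined in the same way.

\begin{proposition}\label{prop-ext}
For each $a\in[1,m]^n$ there are segments $\Delta_1,\dots,\Delta_r\subset[1,m-1]$ with the following property. We have $F^\Lambda_k[L(a)]\neq0$ if and only if $k$ is the sum of the indicator functions of upper parts of $\Delta_1,\dots,\Delta_r$, one for each segment.
\end{proposition}

\begin{proof}
Put $L=L(a)$, and let $w$ denote a highest weight vector of $M(a)$ as well as its image in $L$. Consider
\[
\omega=w\otimes(e_1\wedge\cdots\wedge e_n)\in L\otimes V^{\otimes n}.
\]

\emph{Step 1: $H_n\omega$ is a segment product.} Let $Q$ be the weight space, for the weight of $\omega$, in the $\mathfrak n^-$-coinvariants of $M(a)\otimes V^{\otimes n}$. Since $M(a)$ is free over $U(\mathfrak n^-)$, the space $Q$ is the regular representation of $S_n$, generated by the class $q$ of $w\otimes e_1\otimes\cdots\otimes e_n$. For $j<i$ we have $E_{ij}w\otimes y\equiv-w\otimes E_{ij}y$ in the coinvariants. This gives
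\[
\Omega_{0i}\,q=\Big((a-\rho)_i-(i-1)-\sum_{j<i}(j,i)\Big)q,
\]
so $X_iq=a_iq$. Thus $Q\cong\St(\{a_1\})\circ\cdots\circ\St(\{a_n\})$, as in \cite{AS}.

The contravariant form on $L\otimes V^{\otimes n}$ is nondegenerate, and the operators $X_i$ and $s_i$ are self-adjoint for it. All vectors of $H_n\omega$ are killed by $\mathfrak n$ and have the weight of $\omega$. Hence the form embeds $H_n\omega$ in the dual of $Q$, taken with respect to the anti-involution that fixes the $X_i$ and $s_i$. This dual is $\St(\{a_n\})\circ\cdots\circ\St(\{a_1\})$ by \cite[Section 3.7]{Kl}. Since $\omega$ is a sign vector, Proposition \ref{prop-hecke} gives
\[
H_n\omega\cong\St(\Delta_1)\circ\cdots\circ\St(\Delta_r)
\]
for some segments $\Delta_i\subset[1,m]$.

\emph{Step 2: comparison of annihilators.} Let $j\leq n$, and let $f$ be a symmetric polynomial in $X_1,\dots,X_j$. It is central in $H_j$, so it acts on $L\otimes\Lambda^jV$. We claim that $f$ kills $L\otimes\Lambda^jV$ if and only if it kills $H_n\omega$.

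Since $H_n\omega=\C[X_1,\dots,X_n]\omega$, the polynomial $f$ kills $H_n\omega$ exactly when $f\omega=0$. The vector $\omega$ generates the irreducible $\gl(n)$-module $L\otimes\Lambda^nV$. So $f\omega=0$ exactly when $f$ kills $x\otimes(e_1\wedge\cdots\wedge e_n)$ for all $x\in L$. Up to a nonzero scalar, the image of this vector under $f$ is
\[
\sum_{|T|=j}\pm f(x\otimes e_T)\otimes e_{T^c},
\]
where $e_T$ is the wedge product of the $e_i$ with $i\in T$. The vectors $e_{T^c}$ are linearly independent, and the claim follows.

\emph{Step 3.} By Step 2, the same multisets of eigenvalues of $X_1,\dots,X_j$ occur in $L\otimes\Lambda^jV$ and in $H_n\omega$. In the segment product, these are the multisets formed by the first $j$ entries of a shuffle. They are exactly the unions of upper parts of the $\Delta_i$ of total size $j$.

Now $F^\Lambda_k[L]$ is the class of the generalized eigenspace for the multiset that contains each $c<m$ with multiplicity $k_c$ and does not contain $m$. Every nonempty upper part of a segment containing $m$ contains $m$. Discarding such segments gives the statement.
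\end{proof}

\subsection{Symmetric powers}
Let $\Sigma(a)$ be the set of central characters that occur in $L(a)\otimes S(V)$. The coefficient of $[M(y)]$ in the class of this module is
\begin{equation}\label{eq-q}
q_a(y)=\sum_{x\leq y}p_a(x).
\end{equation}
Thus $\gamma\in\Sigma(a)$ if and only if $q_a(y)\neq0$ for some word $y$ with $[y]=\gamma$.

\begin{theorem}\label{thm-ranges}
For every $a\in\C^n$ there are sets $R_1,\dots,R_n$, where $R_i$ is a segment or a half-line with least element $a_i$, such that
\[
\Sigma(a)=\{[y]\mid y_1\in R_1,\dots,y_n\in R_n\}.
\]
For every segment $[c,e]$, the number of indices $i$ with $R_i\subset[c,e]\setminus\{e\}$ equals $d_a([c,e])$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-KL}(iii), the number \eqref{eq-q} is a product over the cosets of $\Z$. So we may assume that all letters lie in one coset. After tensoring with a one-dimensional module, we may assume that they are positive integers. Choose $m$ larger than all of them.

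\emph{Step 1: existence of the sets $R_i$ inside $[1,m]$.} The diagram automorphism of $\mathfrak{sl}(m)$ exchanges $F_c$ and $F_{m-c}$. It therefore exchanges $F^S_k$ and $F^\Lambda_{k'}$, where $k'_c=k_{m-c}$. Twisting by this automorphism takes an irreducible module with its dual canonical basis to an irreducible module with its dual canonical basis. So it takes $\mathbf b(a)$ to $\mathbf b(a')$ for some word $a'$, in general of a different length. By Lemma \ref{lem-cell},
\[
F^S_k[L(a)]\neq0\iff F^\Lambda_{k'}[L(a')]\neq0.
\]
Apply Proposition \ref{prop-ext} to $a'$ and reflect the resulting segments. We get a family of segments $[p,q]\subset[1,m-1]$ such that $F^S_k[L(a)]\neq0$ exactly when $k$ is a sum of indicator functions of lower parts of these segments.

Choosing a lower part of $[p,q]$ changes the central character by replacing one element $p$ with an element of $[p,q+1]$. At most $[a](\{p\})$ segments begin at $p$, as one sees by choosing the lower part $\{p\}$ in all of them and the empty part in the others. So we can assign the segments $[p,q]$ to distinct indices $i$ with $a_i=p$. Put $R_i=[p,q+1]$ for these indices, and $R_i=\{a_i\}$ for the remaining ones. Then the elements of $\Sigma(a)$ with entries in $[1,m]$ are exactly the multisets $[y]$ with $y_i\in R_i$ for all $i$.

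\emph{Step 2: counting.} Write $R_i=[a_i,r_i]$. We claim that
\begin{equation}\label{eq-lis}
\ell_a([c,e])=\#\{i\mid c\leq a_i\leq e\leq r_i\}\qquad(1\leq c\leq e\leq m).
\end{equation}
This is clear for $c=e$, so let $c<e$. Consider all $k$ such that $F^S_k[L(a)]\neq0$ and $k_j=0$ for $j<c$. By Step 1, this set has a coordinatewise largest element $k^*$, obtained by taking $y_i=r_i$ whenever $a_i\geq c$. The right-hand side of \eqref{eq-lis} equals $[a](\{e\})+k^*_{e-1}$.

The vector $k^*$ is also the lexicographically largest element of this set. It is therefore obtained by applying to $[L(a)]$ the largest possible divided power of $F_c$, then of $F_{c+1}$, and so on. By Theorem \ref{thm-KL}(i), each step gives the class of an irreducible module. Let $a^{(c)}=a,\ a^{(c+1)},\dots$ be the corresponding words. The word $a^{(e)}$ has $[a](\{e\})+k^*_{e-1}$ letters equal to $e$. So it suffices to prove that
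\begin{equation}\label{eq-pitman}
\ell_{a^{(j)}}([j,e])=\ell_{a^{(j+1)}}([j+1,e])\qquad(c\leq j<e).
\end{equation}

This is a familiar property of the bracketing rule. Let $N_j(t)$ and $N_{j+1}(t)$ count the letters $j$ and $j+1$ among the first $t$ letters of $a^{(j)}$. The number of unmatched letters $j$ among them is $\max_{0\leq s\leq t}(N_j(s)-N_{j+1}(s))$. Hence the number of letters $j+1$ among the first $t$ letters of $a^{(j+1)}$ is
\[
\max_{0\leq s\leq t}\big(N_j(s)+N_{j+1}(t)-N_{j+1}(s)\big).
\]
This is the maximal length of a weakly increasing subsequence with letters in $\{j,j+1\}$ among the first $t$ letters of $a^{(j)}$. The two words have the same letters greater than $j+1$, in the same positions. Add the maximal length of a weakly increasing subsequence of such letters, at most $e$, after position $t$, and maximize over $t$. This gives \eqref{eq-pitman}, and hence \eqref{eq-lis}.

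\emph{Step 3.} Subtracting \eqref{eq-lis} from $[a]([c,e])$ gives
\[
d_a([c,e])=\#\{i\mid c\leq a_i,\ r_i<e\}.
\]
By inclusion and exclusion, these numbers determine the multiset of segments $R_i$ with $r_i<m$. They do not change when $e$ grows beyond the largest letter of $a$. So this multiset does not depend on $m$. The remaining sets are the segments $[a_i,m]$. Letting $m$ tend to infinity replaces them by half-lines and completes the proof.
\end{proof}

\begin{definition}
The \emph{gaps} of $a$ are the segments $R_i+\half$, for those $i$ such that $R_i$ is finite. Their number is denoted by $g(a)$. A \emph{transversal} is a multiset obtained by choosing one element from each gap.
\end{definition}

By Theorem \ref{thm-ranges}, exactly $d_a(K)$ gaps are contained in $K^\circ$, and this property determines the gaps. Since $\ell_a(K)\geq1$ whenever $K$ contains a letter of $a$, we have $g(a)\leq n-1$. For $N\geq n-1$ set
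\[
B_N(a)=\{\beta\in\C^N/S_N\mid \beta(K^\circ)\geq d_a(K)\text{ for all segments }K\}.
\]

\begin{lemma}\label{lem-hall}
A multiset $\beta$ of size $N$ lies in $B_N(a)$ if and only if it contains a transversal. In particular, $B_N(a)$ is closed, and it is a finite union of affine spaces of dimension $N-g(a)$.
\end{lemma}

\begin{proof}
By Hall's marriage theorem, $\beta$ contains a transversal if and only if the union of any $j$ gaps contains at least $j$ elements of $\beta$. Such a union is a disjoint union of maximal segments, and each of the $j$ gaps lies in one of them. It is therefore enough to require that every segment $K^\circ$ contains at least as many elements of $\beta$ as it contains gaps.
\end{proof}

\section{The betweenness law}

From now on $n\geq2$.

\subsection{Restriction}

\begin{theorem}\label{thm-res}
For every $a\in\C^n$ we have $\cV(I(a)\cap Z_{n-1})=B_{n-1}(a)$.
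\end{theorem}

\begin{proof}
The ideal $I(a)$ is stable under conjugation by $GL(n)$. In this proof we may therefore embed $\gl(n-1)$ as the lower right corner. Each eigenspace of $E_{11}$ in $M(x)$ lies in category $\cO$ for $\gl(n-1)$ and has a Verma flag. Taken together, the factors of these flags are the modules $M(b)$ with
\begin{equation}\label{eq-res}
b_i\geq x_{i+1}+\half\qquad(1\leq i\leq n-1),
\end{equation}
each occurring once. At most $(n-1)!$ of them share a central character.

Let $T$ be the set of central characters of $\gl(n-1)$ that occur in $L(a)$. By Lemma \ref{lem-closure}, $\cV(I(a)\cap Z_{n-1})=\overline T$.

\emph{Step 1: $T\subset B_{n-1}(a)$.} Let $\beta\in T$. Then some $[M(b)]$ with $[b]=\beta$ has nonzero coefficient in the restriction of $L(a)$. By \eqref{eq-res} and \eqref{eq-q}, this coefficient equals
\[
q_a(z,b_1-\half,\dots,b_{n-1}-\half)
\]
for all sufficiently large $z\in a_1+\Z$. By Theorem \ref{thm-ranges}, the multiset $\{z+\half\}\cup\beta$ contains a transversal. For large $z$, the element $z+\half$ lies in no gap. Hence $\beta$ contains a transversal.

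\emph{Step 2: if $\gamma\in\Sigma(a)$, then $\gamma+\half$ with a suitable element removed lies in $T$.} For some $j$, the module $L(a)\otimes S^jV$ contains a nonzero $\mathfrak n$-invariant vector of weight $y-\rho$ with $[y]=\gamma$. Regard this vector as a nonzero $\mathfrak n$-equivariant map $\phi:(S^jV)^*\to L(a)$. Let $\xi$ be the lowest weight vector of $(S^jV)^*$, dual to $e_1^j$. It generates $(S^jV)^*$ over $U(\mathfrak n)$, so $\phi(\xi)\neq0$. Since $\xi$ is killed by $\gl(n-1)$, the vector $\phi(\xi)$ is a highest weight vector for $\gl(n-1)$. Its central character is $\{y_2+\half,\dots,y_n+\half\}$.

\emph{Step 3: $B_{n-1}(a)\subset\overline T$.} Fix a transversal $\tau$ and put $s=n-g(a)\geq1$. Let $D\subset\C^s$ be the product of the $s$ half-lines $R_i+\half$, from each of which we remove the finitely many points that lie in gaps. The set $D$ is Zariski dense in $\C^s$.

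Let $t\in D$. By Theorem \ref{thm-ranges} and Step 2, the multiset $\tau\cup[t]$ with one element removed lies in $T$. By Step 1, it still has $g(a)$ elements lying in gaps. So the removed element is a coordinate of $t$.

Now let $Y=\{t'\in\C^{s-1}\mid\tau\cup[t']\in\overline T\}$, a closed set. We have shown that $D$ is covered by the preimages of $Y$ under the $s$ coordinate projections $\C^s\to\C^{s-1}$. Since $D$ is dense and $\C^s$ is irreducible, $Y=\C^{s-1}$. Thus $\overline T$ contains every multiset of size $n-1$ that contains $\tau$. Lemma \ref{lem-hall} completes the proof.
\end{proof}

\subsection{Induction}

\begin{theorem}\label{thm-ind}
Let $b\in\C^{n-1}$ and $J=I(b)\subset U_{n-1}$. Then $\cV(UJ\cap Z_n)=B_n(b)$.
\end{theorem}

\begin{proof}
Since $U$ is a free right $U_{n-1}$-module, $UJ\cap Z_n$ is the annihilator in $Z_n$ of $U\otimes_{U_{n-1}}L(b)$. Let $\mathfrak l=\gl(n-1)\oplus\C E_{nn}$, let $\mathfrak u$ be the span of the $E_{in}$ with $i<n$, and let $\mathfrak p=\mathfrak l\oplus\mathfrak u$. Note that $\mathfrak u$ is the natural $\gl(n-1)$-module. We have
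\[
U(\mathfrak p)\otimes_{U_{n-1}}L(b)=S(\mathfrak u)\otimes\C[E_{nn}]\otimes L(b).
\]
For $t\in\C$ and $d\geq0$, let $Y_{t,d}$ be the quotient of this $\mathfrak p$-module obtained by evaluating the middle factor at $t$ and factoring out $S^{>d}(\mathfrak u)$. These quotients separate elements. As $U$ is free over $U(\mathfrak p)$, the quotients $U\otimes_{U(\mathfrak p)}Y_{t,d}$ separate the elements of $U\otimes_{U_{n-1}}L(b)$. So $UJ\cap Z_n$ is their common annihilator in $Z_n$.

The module $U\otimes_{U(\mathfrak p)}Y_{t,d}$ lies in $\cO$. It has a filtration whose factors are parabolically induced from the $\mathfrak l$-modules $S^j(\mathfrak u)\otimes L(b)$, $j\leq d$, on which $E_{nn}$ acts by $t-j$. As $t$ and $d$ vary, the central characters that occur are exactly
\begin{equation}\label{eq-ind}
(\gamma+\half)\cup\{z\},\qquad\gamma\in\Sigma(b),\quad z\in\C.
\end{equation}

Replacing $L(b)$ by $M(b)$ in the construction gives a module that maps onto $U\otimes_{U(\mathfrak p)}Y_{t,d}$ and has a Verma flag with pairwise distinct factors. Hence Lemma \ref{lem-closure} applies with $N=n!$. By Theorem \ref{thm-ranges} and Lemma \ref{lem-hall}, the closure of the set \eqref{eq-ind} is $B_n(b)$.
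\end{proof}

\subsection{Proof of Theorem A}
Condition (i) holds if and only if $I+JU\neq U$. Indeed, an intertwiner $M\to N$ kills $(I+JU)M$. Conversely, one can take the projection of $M=U/I$ onto $N=U/(I+JU)$.

Likewise, (ii) holds if and only if $I+UJ\neq U$. The image of an intertwiner $N\to M$ is killed by $I+UJ$. Conversely, one can take $N=U_{n-1}/J$ and $M=U/(I+UJ)$.

The centralizer of $\gl(n-1)$ in $U$ is $A=Z_nZ_{n-1}\cong Z_n\otimes Z_{n-1}$, see \cite{Kn}. The adjoint action of $\gl(n-1)$ on $U$ is semisimple. Let $u\mapsto u^\natural$ be the projection onto $A$ along $[\gl(n-1),U]$. For any subspace $W$ stable under this action we have $W^\natural=W\cap A$. The identity $[xy,u]=[x,yu]+[y,ux]$ shows that $[U_{n-1},U]=[\gl(n-1),U]$. Hence $(JU)^\natural=(UJ)^\natural$. It follows that both (i) and (ii) are equivalent to
\begin{equation}\label{eq-nat}
1\notin(I\cap A)+(UJ\cap A).
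\end{equation}

Let $\mathsf m_a\subset Z_n$ and $\mathsf m_b\subset Z_{n-1}$ be the maximal ideals of $[a]$ and $[b]$. Then $\mathsf m=\mathsf m_aA+\mathsf m_bA$ is a maximal ideal of $A$. Since $\mathsf m_a\subset I$ and $\mathsf m_b\subset J$, we have
\[
I\cap A=\mathsf m_aA+(I\cap Z_{n-1}),\qquad UJ\cap A=\mathsf m_bA+(UJ\cap Z_n).
\]
The sum of these two ideals contains $\mathsf m$. So \eqref{eq-nat} holds if and only if both are contained in $\mathsf m$, that is,
\[
[b]\in\cV(I\cap Z_{n-1})\quad\text{and}\quad[a]\in\cV(UJ\cap Z_n).
\]
By Theorems \ref{thm-res} and \ref{thm-ind}, this is condition (iii).

For the last assertion, let $\mathsf m_\beta\subset Z_{n-1}$ be the maximal ideal of $\beta$. The required eigenvector exists if and only if $I+U\mathsf m_\beta\neq U$. Applying $\natural$, this becomes $1\notin(I\cap A)+\mathsf m_\beta A$, which means $\beta\in\cV(I\cap Z_{n-1})$. Theorem \ref{thm-res} finishes the proof. \qed

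\medskip
The proof also describes a family of principal lower sets in the inclusion order on primitive ideals.

\begin{corollary}
Let $\alpha$ and $\beta$ be multisets of sizes $n$ and $n-1$. There is a primitive ideal $I_{\alpha,\beta}$ with central character $\alpha$ such that, for all words $a$ with $[a]=\alpha$,
\[
I(a)\subset I_{\alpha,\beta}\iff d_a(K)\leq\beta(K^\circ)\ \text{ for all segments }K.
\]
\end{corollary}

\begin{proof}
Let $\mathsf m\subset A$ be the maximal ideal of $(\alpha,\beta)$. The family of two-sided ideals $I'$ of $U$ with $(I')^\natural\subset\mathsf m$ is closed under sums. So it has a largest member $I_{\alpha,\beta}$. This ideal contains the maximal ideal of $Z_n$ given by $\alpha$. If two ideals are not contained in $I_{\alpha,\beta}$, then each meets $A\setminus\mathsf m$, and so does their product. Thus $I_{\alpha,\beta}$ is a prime ideal with a central character, and hence is primitive. Now apply Theorem \ref{thm-res}.
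\end{proof}

\begin{remark}
Theorem A makes no finiteness assumption on the modules. In particular, (iii) is necessary for the existence of a nonzero symmetry breaking operator between irreducible admissible smooth representations of $GL(n,\mathbb R)$ and $GL(n-1,\mathbb R)$, or of $U(p,q)$ and $U(p-1,q)$.
\end{remark}

\subsection{Example}
Let $n=4$ and $[a]=\{1,2,3,4\}$. The table lists the gaps of four primitive ideals and the resulting second rows. Here $t$ is an arbitrary complex number.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
a&\text{gaps}&\cV(I(a)\cap Z_3)\\\hline
(4,3,2,1)&\{\frac32\},\ \{\frac52\},\ \{\frac72\}&\{\frac32,\frac52,\frac72\}\\
(2,1,4,3)&\{\frac32\},\ \{\frac72\}&\{\frac32,\frac72,t\}\\
(3,4,1,2)&\{\frac52\},\ [\frac32,\frac72]&\{\frac32,\frac52,t\},\ \{\frac52,\frac52,t\},\ \{\frac52,\frac72,t\}\\
(1,2,3,4)&\text{none}&\text{all multisets of size }3
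\end{array}
\]
The two middle ideals have the same associated variety but obey different laws. For the third ideal, one whole component consists of rows with a repeated entry, where the denominators of the classical Gelfand-Tsetlin formulas vanish.

\section{Annihilators of the modules containing a given character}

\begin{definition}\label{def-tiling}
A \emph{standard pattern} of height $h$ is an array $(x_{j,t})$, indexed by $j\geq0$ and $t\geq1$ with $j+t\leq h$, such that
\begin{equation}\label{eq-pattern}
x_{j,t}\geq x_{j+1,t}+\half\qquad\text{and}\qquad x_{j+1,t}\geq x_{j,t+1}+\half
\end{equation}
whenever the entries involved exist. The entries $x_{j,t}$ with fixed $j$ form its row at depth $j$.

A \emph{tiling} of a character $v$ of $\Gamma$ is a collection of standard patterns whose heights sum to $n$, such that for every $j$ the union of their rows at depth $j$ is contained in $v_{n-j}$. Its \emph{type} is the partition formed by the heights.
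\end{definition}

The next lemma is a consequence of the theory of Galois orders of Futorny and Ovsienko \cite{FO1}, \cite{FO2}.

\begin{lemma}\label{lem-over}
Let $I$ be a two-sided ideal of $U$. A character $v$ occurs in an irreducible Gelfand-Tsetlin module annihilated by $I$ if and only if $v\in\cV(I\cap\Gamma)$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency we use that $U$ is a Galois order over $\Gamma$. This means that $U$ embeds in the skew group ring $\bigoplus_z\mathbb L z$, where $\mathbb L$ is the field of rational functions of the entries of an array, and $z$ runs over the integral shifts of rows $1,\dots,n-1$. Moreover, for a finite set $S$ of shifts, the elements of $U$ supported on $S$ form a finitely generated $\Gamma$-module $U_S$.

Regard $U$ as a $\Gamma\otimes\Gamma$-module. Let $Y_z\subset\Specm\Gamma\times\Specm\Gamma$ be the image of the graph of the shift $z$. It is closed, and its ideal kills $\mathbb Lz$. The set $S=\{z\mid(v,v)\in Y_z\}$ is finite. Given $u\in U$, choose $f\in\Gamma\otimes\Gamma$ with $f(v,v)\neq0$ that vanishes on $Y_z$ for all $z\notin S$ in the support of $u$. Then $f\cdot u\in U_S$. So the localization of $U$ at $(v,v)$ is finitely generated, and the same holds for $U/I$.

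If $v\in\cV(I\cap\Gamma)$, the localization of $U/I$ is nonzero, because $U/I$ contains $\Gamma/(I\cap\Gamma)$. Let $\mathsf m_v$ be the maximal ideal of $v$. Nakayama's lemma gives $I+\mathsf m_vU+U\mathsf m_v\neq U$. Any irreducible quotient of $U/(I+U\mathsf m_v)$ is then a module of the required kind.
\end{proof}

Let $C=(C_1,\dots,C_r)$ be a sequence of columns of lengths $h_1,\dots,h_r$ with sum $n$, and let $a$ be their concatenation. Let $M_C$ be the parabolic Verma module of highest weight $a-\rho$ for the Levi subalgebra $\gl(h_1)\oplus\cdots\oplus\gl(h_r)$. It maps onto $L(a)$. The associated variety of $\Ann M_C$ is the closure of the Richardson orbit $\mathbb O_\nu$, where $\nu$ is the partition formed by the $h_i$.

\begin{proposition}\label{prop-par}
The set $\cV(\Ann M_C\cap\Gamma)$ consists of the characters that have a tiling with top rows $C_1,\dots,C_r$.
\end{proposition}

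\begin{proof}
Apply the Pieri rule to the first $r-1$ blocks and the classical branching rule to the last one. We find that the restriction of $M_C$ to $\gl(n-1)$ has the character of $\bigoplus M_{C'}$. The sum runs over all $C'$ such that $C_i'$ has length $h_i$ for $i<r$, the column $C'_r$ has length $h_r-1$, and each pair $C_i,C_i'$ satisfies \eqref{eq-pattern} as consecutive rows.

By iteration, the characters of $\Gamma$ in $M_C$, counted with multiplicity, are the row-wise unions of $r$ arrays. The $i$th array has top row $C_i$, satisfies \eqref{eq-pattern}, and has an entry $x_{j,t}$ whenever
\[
t\leq h_i\quad\text{and}\quad j+t\leq h_i+\cdots+h_r.
\]
Each collection of arrays is counted once. So the multiplicities are at most $1!\,2!\cdots(n-1)!$, and Lemma \ref{lem-closure} applies.

In the $i$th array, the entries with $j+t\leq h_i$ form a standard pattern. Order all positions first by $j+t$ and then by $t$. Every inequality \eqref{eq-pattern} bounds a later entry from above by an earlier one. Hence, once the standard pattern is fixed, each further entry in turn may be any sufficiently small element of a prescribed coset of $\Z$. The further entries therefore range over a Zariski dense set. Taking the closure leaves the finitely many possible standard patterns fixed and makes all other entries arbitrary.
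\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Suppose that $v$ has a tiling with top rows $C$ whose type $\nu$ dominates $\mu$. By Proposition \ref{prop-par} and Lemma \ref{lem-over}, $v$ occurs in an irreducible Gelfand-Tsetlin module annihilated by $\Ann M_C$. The associated variety of its annihilator lies in $\overline{\mathbb O}_\nu\subset\overline{\mathbb O}_\mu$.

Conversely, let $v$ occur in an irreducible module whose annihilator $I$ has associated variety in $\overline{\mathbb O}_\mu$. Choose columns $C$ for $I$ as in Theorem \ref{thm-DJ}. Their lengths form a partition that dominates $\mu$. Since $\Ann M_C\subset I$, Proposition \ref{prop-par} gives a tiling of $v$ with top rows $C$.

(ii) Regard the sets $C_1,\dots,C_r$ as columns, and let $\nu$ be the partition formed by their lengths. Any $j$ columns in one coset contain each element at most $j$ times, and the first $j$ sets $C_i$ in that coset take as many copies as this allows. Hence $\nu$ dominates the type of every decomposition of the top row into columns.

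A primitive ideal containing $\Ann M_C$ has associated variety in $\overline{\mathbb O}_\nu$. By Theorem \ref{thm-DJ} and the maximality of $\nu$, this variety equals $\overline{\mathbb O}_\nu$. There is thus no proper inclusion between such ideals. So the only primitive ideal containing $\Ann M_C$ is the maximal ideal with this central character. The assertion now follows from Proposition \ref{prop-par} and Lemma \ref{lem-over}.
\end{proof}

\begin{remark}
Theorem A concerns all modules annihilated by $I$ and $J$. It does not decide whether two prescribed irreducible modules admit an intertwiner, which does not depend on the annihilators alone, even for $n=2$. For a primitive ideal that is not maximal, we have determined the possible second rows of its characters, but in general not the whole characters.
\end{remark}

\section{Appendix}

Here we prove Proposition \ref{prop-hecke}. Two segments are \emph{linked} if their union is a segment and neither contains the other. We use two results of Zelevinsky \cite[Sections 4 and 9]{Ze}, which hold for degenerate affine Hecke algebras by \cite{Lu2}.

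\begin{itemize}
\item[(Z1)] If $\Delta$ and $\Delta'$ are not linked, then $\St(\Delta)\circ\St(\Delta')$ is irreducible and isomorphic to $\St(\Delta')\circ\St(\Delta)$.
\item[(Z2)] If they are linked, then $\St(\Delta)\circ\St(\Delta')$ has length two. One of its factors is $G=\St(\Delta\cup\Delta')\circ\St(\Delta\cap\Delta')$, where an empty intersection is omitted.
\end{itemize}

Suppose in (Z2) that $\max\Delta<\max\Delta'$. In every weight of $G$, the entry $\max\Delta'$ precedes the entry $\min\Delta$. The module $\St(\Delta)\circ\St(\Delta')$ is generated by a weight vector in whose weight they appear in the opposite order. So $G$ is not a quotient of it, and is therefore a submodule.

Call a segment product \emph{ordered} if $\max\Delta_1\geq\cdots\geq\max\Delta_r$. The next lemma is the dual Hecke algebra form of a theorem of Jacquet and Shalika \cite{JS}. For principal series it is Kato's criterion \cite{Ka}.

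\begin{lemma}\label{lem-ordered}
An ordered segment product is generated by its sign vector.
\end{lemma}

\begin{proof}
Let $e=\max\Delta_1$. The segments with maximum $e$ are nested. By (Z1) we may assume that $\Delta_1$ is the shortest of them. The module $\St(\Delta_1)$ is a quotient of $\St(\{e\})\circ\St(\Delta_1\setminus\{e\})$. The segment $\Delta_1\setminus\{e\}$, if nonempty, is contained in the other segments with maximum $e$. By (Z1) it can be moved past them, which restores the order. By induction, the product is a quotient of
\[
P=\St(\{z_1\})\circ\cdots\circ\St(\{z_n\}),\qquad z_1\geq\cdots\geq z_n.
\]
It suffices to treat $P$.

Let $\varepsilon=\sum_{w\in S_n}\sgn(w)w$ and $\delta=\prod_{i<j}(X_i-X_j+1)$. On the faithful module $H_n\otimes_{\C S_n}\sgn=\C[X]$, the element $-s_i$ acts as the transposition of variables plus the divided difference $\partial_i$. By the standard symmetrization formula, $\varepsilon$ acts as $f\mapsto\partial_{w_0}(\delta f)$, where $\partial_{w_0}$ is the divided difference of the longest element.

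Choose bases $(f_w)$ and $(f_w^*)$ of $\C[X]$ over the symmetric polynomials that are dual for the pairing $\partial_{w_0}(fg)$. Then $\sum_wf_w\,\varepsilon f_w^*=\delta$ in $H_n$. Hence $\delta P\subset H_n\varepsilon P$, and the right-hand side is the submodule generated by the sign vector. On the generating weight vector of $P$, the element $\delta$ acts by $\prod_{i<j}(z_i-z_j+1)\neq0$. So this submodule is $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hecke}]
Suppose that $\max\Delta_i<\max\Delta_{i+1}$. If these two segments are not linked, exchange them, which gives an isomorphic module. If they are linked, replace them by their union followed by their intersection. By exactness of induction, this gives a submodule. It contains the sign vector, since the sign representation occurs exactly once in both modules.

In either case the two maxima are exchanged, or the smaller one disappears. So the number of pairs of maxima in the wrong order decreases. After finitely many steps we reach an ordered segment product that is embedded in the original one and contains its sign vector. By Lemma \ref{lem-ordered}, it is the submodule generated by that vector.
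\end{proof}

\end{document}
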